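\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\noi}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\jb}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of norm inflation for the cubic NLS]
{A short proof of norm inflation for the cubic nonlinear
Schr\"odinger equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}


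\begin{abstract}
This note gives a one-page proof of the theorem of Oh and Wang that
the cubic nonlinear Schr\"odinger equation on the circle, with or
without Wick ordering, exhibits norm inflation in $H^s$ for every
$s \le -\frac12$. The solution is compared only with its own initial
datum, and the error is controlled by the conservation of mass.
No series expansion, approximating equation, or rescaling is needed,
and one computation covers both $s = -\frac12$ and $s < -\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the cubic nonlinear Schr\"odinger equation
(NLS) on $\T = \R/\Z$:
\begin{align}
\begin{cases}
i \dt u - \dx^2 u \pm |u|^2 u = 0\\
u|_{t = 0} = \phi,
\end{cases}
\quad (x, t) \in \T \times \R.
\label{NLS}
\end{align}

\noi
Its low regularity theory has two thresholds, $s = 0$ and
$s = -\frac12$, each attached to a symmetry.

\subsection{The Galilean threshold}

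Galilean boosts preserve the $L^2$-norm. By the work of Bourgain
\cite{BO}, \eqref{NLS} is globally well-posed in $H^s(\T)$ for
$s \ge 0$. For $s < 0$, continuous dependence fails \cite{CCT2, MOLI},
and so does existence \cite{GO}. The cause is a phase rotation whose
speed is proportional to the mass. Removing it leads to the
{\it Wick ordered cubic NLS}:
\begin{align}
i \dt v - \dx^2 v \pm \Big(|v|^2 - 2\int_\T |v|^2 dx\Big) v = 0.
\label{WNLS}
\end{align}

\noi
If $u$ is a smooth solution to \eqref{NLS}, then
\begin{align}
v(t) = e^{\mp 2 i t \|\phi\|_{L^2}^2}\, u(t)
\label{gauge}
\end{align}

\noi
solves \eqref{WNLS}, and $v(t)$ has the same Sobolev norms as $u(t)$.

\subsection{The scaling threshold}

On the real line, the dilation symmetry of NLS preserves the
$\dot H^{-\frac12}$-norm. For $-\frac12 < s < 0$, smooth solutions
still obey a priori bounds in $H^s$, on the circle as well as on the
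line; see Killip-Vi\c{s}an-Zhang \cite{KVZ}. Oh-Wang
\cite[Theorem~1.1]{OW} showed that for $s \le -\frac12$ such bounds
fail in the following strong sense, known as {\it norm inflation}.

\begin{theorem}\label{THM:1}
Fix $s \le -\frac12$ and either sign in \eqref{NLS}. For every
$\eps > 0$, one can find a smooth solution $u$ to \eqref{NLS} and a
time $T \in (0, \eps)$ with
\begin{align}
\|u(0)\|_{H^s(\T)} < \eps
\qquad \text{and} \qquad
\|u(T)\|_{H^s(\T)} > \eps^{-1}.
\label{NI}
\end{align}

\noi
The same is true for \eqref{WNLS}.
\end{theorem}

Our aim is to give a simpler proof. The earlier proofs known to us
that reach the full range $s \le -\frac12$ on $\T$ are of two kinds.

The first, in \cite{OW}, compares NLS with the ODE
$i \dt w \pm |w|^2 w = 0$. For $s < -\frac12$, it carries the small
dispersion analysis of Christ-Colliander-Tao \cite{CCT} over to tori of
large period and then rescales. For $s = -\frac12$, it takes different
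data, estimates the power series of $w$ term by term, and compares the
first Picard iterates of the two equations in Fourier-Lebesgue norms.
Shen-Wang \cite[Section~3]{SW} recently applied the latter scheme to
the hyperbolic NLS on $\T^2$.

The second, due to Kishimoto \cite{Kishimoto} and Oh \cite{Oh} and
based on the work of Bejenaru-Tao \cite{BT} and Iwabuchi-Ogawa
\cite{IO}, expands $u$ into its full Picard series. One bounds the
number of terms of each degree, their size, and their Fourier support.
The amplitude, frequency, and bandwidth of the data and the time are
then chosen, differently for $s = -\frac12$ and $s < -\frac12$, so
that the cubic term dominates.

We also mention Carles-Kappeler \cite{CK}, who treated $s < -\frac23$
by geometric optics, and Harrop-Griffiths, Killip, and Vi\c{s}an
\cite[Appendix~A]{HKV}, who gave a simplified proof on $\R$. The latter
starts from the dilates of one fixed Schwartz solution, which are not
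available on a circle of fixed length.

Our proof uses a single block of consecutive Fourier modes as the datum
$\phi$, and runs as follows.
\begin{itemize}
\item[(a)]
For a short time, $u(t)$ stays close to $\phi$ itself in $L^\infty$,
relative to the size of $\phi$.

\item[(b)]
By the conservation of mass, $|u|^2 u$ then stays close to
$|\phi|^2\phi$ in $L^1$, and hence in every Fourier coefficient.

\item[(c)]
The low Fourier coefficients of $|\phi|^2\phi$ are large and positive,
so all the corresponding modes of $u$ grow linearly in time.
\end{itemize}

\noi
The single application of H\"older's inequality in (b) takes the place
of the ODE approximation and of the estimates on higher Picard terms.
The outcome, Lemma~\ref{LEM:growth}, holds with no relation between
amplitude and frequency. We may therefore just normalize $\phi$ in
$H^s$ and send the frequency to infinity. For all $s \le -\frac12$ at
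once, Theorem~\ref{THM:1} reduces to the divergence of the harmonic
series.

Several ingredients are borrowed. High-to-low transfer from data with
nonnegative Fourier coefficients comes from \cite{BT, IO, Kishimoto},
and the logarithmic gain at $s = -\frac12$ is the one found in
\cite{OW, Kishimoto, Oh, HKV}. Short-time bounds in the Wiener algebra
are used in \cite{OW, Oh, SW}, and the device of placing two factors in
$L^2$ appears in the termwise estimates of \cite{Kishimoto, Oh}. The
arguments closest to ours are \cite[Subsection~3.3]{OW} and
\cite[Section~3]{SW}, where the cubic term is frozen at the datum as one
step of the comparison with the ODE.

\subsection{Fractional dispersion}

Only the size of the dispersion relation enters the proof. As a
by-product, it applies to the cubic fractional NLS on $\T$:
\begin{align}
i \dt u + (-\dx^2)^\al u \pm |u|^2 u = 0.
\label{FNLS}
\end{align}

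\begin{theorem}\label{THM:2}
Suppose that $\al > 0$ and $s \le \min(-\frac12, \frac12 - \al)$. For
every $\eps > 0$, there are $T \in (0, \eps)$ and a smooth solution to
\eqref{FNLS} on $\T \times [0, T]$ satisfying \eqref{NI}.
\end{theorem}

This is the part $s \le -\frac12$ of \cite[Theorem~1.2]{OW}, which is
the whole of that result when $\al \ge 1$. We do not revisit the range
$s > -\frac12$; see \cite{OW} and Choffrut-Pocovnicu \cite{CP}.

\section{Sobolev spaces and the Wiener algebra}

We write $\ft f(n) = \int_\T f(x) e^{-2\pi i n x} dx$ and
$\jb{n} = (1 + n^2)^\frac12$, and set
\[
\|f\|_{H^s}^2 = \sum_{n \in \Z} \jb{n}^{2s} |\ft f(n)|^2,
\qquad
\|f\|_{\F L^1} = \sum_{n \in \Z} |\ft f(n)|.
\]

\noi
Let $F(z) = |z|^2 z$. Directly from the definitions, we have
\begin{align}
|\ft f(n)| \le \|f\|_{L^1},
\qquad
\|f\|_{L^\infty} \le \|f\|_{\F L^1},
\qquad
\|F(f)\|_{\F L^1} \le \|f\|_{\F L^1}^3.
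\label{W}
\end{align}

\noi
Changing the three factors of $z \cj z z$ one at a time gives
\begin{align}
|F(z) - F(w)|
\le \big(|z|^2 + |z||w| + |w|^2\big) |z - w|
\le \tfrac32 \big(|z|^2 + |w|^2\big) |z - w|.
\label{Lip}
\end{align}

The only fact about \eqref{NLS} that we quote is classical (see, for
example, \cite{BO}): for either sign and each $\phi \in C^\infty(\T)$,
there is a solution $u \in C^\infty(\T \times \R)$, and it satisfies
$\|u(t)\|_{L^2} = \|\phi\|_{L^2}$ for all $t$. With
$\om_n = (2\pi n)^2$, the Duhamel formula for this solution reads
\begin{align}
\ft u(n, t) = e^{i \om_n t} \ft \phi(n)
\pm i \int_0^t e^{i \om_n (t - t')} \ft{F(u)}(n, t')\, dt'.
\label{Duh}
\end{align}

\section{Proof of Theorem \ref{THM:1}}

\subsection{Reduction to a growth lemma}\label{SUBSEC:red}

The theorem follows from a lower bound on modes that vanish initially.

\begin{lemma}\label{LEM:growth}
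Given any $a > 0$ and $N \in \N$, set
\[
\phi(x) = a \sum_{N \le k < 4N} e^{2\pi i k x}
\qquad \text{and} \qquad
T = \frac{10^{-5}}{(1 + a^2) N^2}.
\]

\noi
Then the solution $u$ to \eqref{NLS} satisfies
\begin{align}
|\ft u(n, T)| \ge \tfrac12 a^3 N^2 T
\qquad \text{for all } 0 \le n < N.
\label{growth}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{THM:1}]
Apply Lemma \ref{LEM:growth} with $a = \frac{\eps}{2} N^{-s - \frac12}$.
Then
\[
\|u(0)\|_{H^s}^2 \le 3 a^2 N^{2s+1} = \tfrac34 \eps^2.
\]

\noi
Since $s \le -\frac12$, we have $a \ge \frac\eps2$. Hence
$\frac12 a^2 N^2 T = \frac{10^{-5}}{2} \frac{a^2}{1 + a^2} \ge c$ for
some $c > 0$ depending only on $\eps$, and \eqref{growth} gives
$|\ft u(n, T)| \ge c a$ for $0 \le n < N$. For these $n$, the condition
$2s + 1 \le 0$ also gives
$\jb{n}^{2s} \ge (n+1)^{2s} \ge N^{2s+1}/(n+1)$. Therefore,
\begin{align}
\|u(T)\|_{H^s}^2
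\ge c^2 a^2 N^{2s+1} \sum_{n = 0}^{N-1} \frac{1}{n+1}
\ge \frac{c^2 \eps^2}{4} \log N.
\label{log}
\end{align}

\noi
As $N \to \infty$, the right-hand side diverges and $T \to 0$. This
proves the theorem for \eqref{NLS}, and \eqref{gauge} transfers it to
\eqref{WNLS}.
\end{proof}

\subsection{High-to-low energy transfer}

We now carry out (a), (b), and (c).

\begin{proof}[Proof of Lemma \ref{LEM:growth}]
Note that $\|\phi\|_{\F L^1} = 3aN$ and $\|\phi\|_{L^2}^2 = 3a^2 N$.

\smallskip

\noi
(a) The function $D(t) = \|u(t) - \phi\|_{\F L^1}$ is continuous, and
$D(0) = 0$. Suppose that $0 \le t \le T$ and that $D \le aN$ on
$[0, t]$, so that $\|u\|_{\F L^1} \le 4aN$ there. By \eqref{Duh},
\eqref{W}, and $|e^{i \om_k t} - 1| \le t \om_k$,
\begin{align}
D(t) \le t (8\pi N)^2 \cdot 3aN + t (4aN)^3
\le 2000 (1 + a^2) N^2 T \cdot aN
= \frac{aN}{50}.
\label{A}
\end{align}

\noi
Thus $D$ cannot reach the value $aN$ on $[0, T]$, and \eqref{A} holds
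on all of this interval.

\smallskip

\noi
(b) By \eqref{Lip}, the conservation of mass, and \eqref{A}, we have,
for $0 \le t \le T$,
\begin{align}
\begin{split}
\|F(u(t)) - F(\phi)\|_{L^1}
& \le \tfrac32 \big(\|u(t)\|_{L^2}^2 + \|\phi\|_{L^2}^2\big)
\|u(t) - \phi\|_{L^\infty}\\
& \le \tfrac{9}{50} a^3 N^2 < \tfrac14 a^3 N^2.
\end{split}
\label{B}
\end{align}

\smallskip

\noi
(c) Fix $0 \le n < N$. For each of the $N^2$ pairs of integers
$k_1, k_3 \in [N, 2N)$, the integer $k_2 = k_1 + k_3 - n$ lies in
$[N, 4N)$. Hence,
\begin{align}
\ft{F(\phi)}(n)
= a^3 \, \#\big\{(k_1, k_2, k_3) : N \le k_j < 4N, \
k_1 - k_2 + k_3 = n\big\}
\ge a^3 N^2.
\label{C}
\end{align}

\noi
For $0 \le t \le T$, we have $0 \le \om_n t \le 4\pi^2 \cdot 10^{-5}$,
and so $\cos(\om_n t) \ge \frac34$. Combining \eqref{B} and \eqref{C},
we obtain
\[
\Re \Big( e^{-i \om_n t} \ft{F(u)}(n, t) \Big)
\ge \cos(\om_n t)\, \ft{F(\phi)}(n) - \|F(u(t)) - F(\phi)\|_{L^1}
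\ge \tfrac12 a^3 N^2.
\]

\noi
Since $\ft\phi(n) = 0$, it follows from \eqref{Duh} that
\[
|\ft u(n, T)|
= \bigg| \int_0^T e^{-i \om_n t} \ft{F(u)}(n, t)\, dt \bigg|
\ge \tfrac12 a^3 N^2 T. \qedhere
\]
\end{proof}

Theorem \ref{THM:1} is now fully proved. The rest of the note records
two by-products.

\begin{remark}\rm
The same proof gives norm inflation near every point of $H^s(\T)$,
$s \le -\frac12$, a result of Oh \cite{Oh}. By density, it is enough to
work near a trigonometric polynomial $g$. Take $u(0) = g + \phi$, with
$a \ge \frac\eps2$ as in Subsection \ref{SUBSEC:red}, and let
$N \to \infty$. The bound \eqref{A} on $\|u(t) - \phi\|_{\F L^1}$
acquires the extra term $\|g\|_{\F L^1} = o(aN)$, and the mass of $u$
becomes $(3 + o(1)) a^2 N$. Thus \eqref{B} holds with
$\frac{9}{50} + o(1) < \frac14$ in place of $\frac9{50}$. Step (c) then
gives \eqref{growth} for $\ft u(n, T) - e^{i\om_n T} \ft g(n)$, and
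summing as in \eqref{log} yields
$\|u(T)\|_{H^s} \ge \frac{c\eps}{2} (\log N)^\frac12 - \|g\|_{H^s}$.
\end{remark}

\section{On the cubic fractional NLS}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Let $\phi$ be as in Lemma \ref{LEM:growth}. The equation \eqref{FNLS}
has a smooth, mass-conserving solution with datum $\phi$, which can be
continued as long as its $L^\infty$-norm stays bounded. This is the
standard consequence of a contraction argument in $H^k(\T)$, $k \in \N$,
the estimate $\|F(f)\|_{H^k} \le C_k \|f\|_{L^\infty}^2 \|f\|_{H^k}$,
and Gronwall's inequality. The solution satisfies \eqref{Duh} with
$\om_n = |2\pi n|^{2\al}$. Set
\[
T = \tfrac{1}{50} \big( 3 (8\pi N)^{2\al} + 64 a^2 N^2 \big)^{-1}.
\]

\noi
In Step (a), the estimate \eqref{A} becomes
\[
D(t) \le t (8\pi N)^{2\al} \cdot 3aN + t(4aN)^3 \le \frac{aN}{50},
\]

\noi
which also shows that the solution exists on $[0, T]$. Since
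$\om_n T \le \frac1{150}$ for $0 \le n < N$, Steps (b) and (c) apply as
before, and \eqref{growth} holds.

Now take $a = \frac\eps2 N^{-s-\frac12}$. The assumption
$s \le \frac12 - \al$ gives
$N^{2\al} \le N^{1 - 2s} = 4\eps^{-2} a^2 N^2$, so that
$\frac12 a^2 N^2 T \ge c$ for some $c > 0$ depending only on $\al$ and
$\eps$. Since $s \le -\frac12$, we obtain $\|u(0)\|_{H^s} < \eps$ and
\eqref{log} exactly as in Subsection \ref{SUBSEC:red}. As
$T \le N^{-2\al}$, it suffices to take $N$ large.
\end{proof}

\end{document}
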